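# The φ-transform on mixed-norm Triebel–Lizorkin spaces: all exponents and exact conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiadis, Johnsen and Nielsen proved the φ-transform theorem for $\dot F^s_{\vec p,q}(\mathbb R^n)$ with finite $p_i$ and band-limited generators. We extend it to all $\vec p\in(0,\infty]^n$. We determine exactly which Schwartz functions can serve as generators and exactly which almost diagonal conditions imply boundedness. The critical index is
$$J=\max\Big\{\frac nq,\ \sum_{i=1}^n\frac1{\min(1,p_1,\dots,p_i)}\Big\}.$$
It can be strictly smaller than the index given by vector-valued maximal inequalities. For unmixed norms, we obtain the sharpness of the Frazier–Jawerth conditions in the remaining range $q<\min(1,p)$.

## 1. Introduction

### 1.1 Notation

Let $\mathcal D_\nu$ be the set of dyadic cubes $Q$ of *level* $\nu$, that is, of side $\ell(Q)=2^{-\nu}$. The lower left corner of $Q$ is $x_Q$. For $\phi\in\mathcal S$ put $\phi_\nu=2^{\nu n}\phi(2^\nu\cdot)$, $\phi_Q=|Q|^{1/2}\phi_\nu(\cdot-x_Q)$ and $\tilde\phi(x)=\overline{\phi(-x)}$. Define
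$$L(\phi)=\inf\Big\{|\gamma|:\int x^\gamma\phi\,dx\ne0\Big\}\in\{0,1,\dots,\infty\}.$$
Let $\mathcal Z=\{\phi:L(\phi)=\infty\}$, so that $\mathcal Z'=\mathcal S'/\mathcal P$. Pairings are sesquilinear. The analysis and synthesis operators are
$$S_\varphi f=(\langle f,\varphi_Q\rangle)_Q,\qquad T_\psi a=\sum_Qa_Q\psi_Q .$$

As in [9], $\Phi\in\mathcal S$ is *admissible* if $\hat\Phi$ is supported in $K_0\le|\xi|\le K^0$ and has no zero in $K_1\le|\xi|\le K^1$, where $0<K_0<K_1<1<K^1<K^0<\pi$ and $2K_1<K^1$. For each such $\Phi$ there is an admissible $\Psi$ with $\sum_\nu\overline{\hat\Phi(2^\nu\xi)}\hat\Psi(2^\nu\xi)=1$ for $\xi\neq0$. We then call $(\Phi,\Psi)$ an *admissible pair*. It satisfies
$$T_\Psi S_\Phi=T_\Phi S_\Psi=I\quad\text{on }\mathcal Z'; \tag{1.1}$$
see [9, Lemma 2.2, Proposition 3.5].

For a sequence $g=(g_\nu)_{\nu\in\mathbb Z}$ of measurable functions, $\|g\|_{\vec p,q}$ is obtained by taking the $\ell^q$ norm in $\nu$, then the $L^{p_1}$ norm in $x_1$, and so on up to $L^{p_n}$ in $x_n$. We write $g_{\ge\mu}$ for $g$ with the terms $\nu<\mu$ replaced by $0$. A *step sequence* is a sequence $t$ in which $t_\nu$ has a constant value $t_Q$ on each $Q\in\mathcal D_\nu$.

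Almost diagonal matrices are those dominated by a multiple of
$$\omega^{D,E,F}_{QR}=\Big(1+\frac{|x_Q-x_R|}{\max(\ell(Q),\ell(R))}\Big)^{-D}\cdot\begin{cases}(\ell(Q)/\ell(R))^E,&\ell(Q)\le\ell(R),\\ (\ell(R)/\ell(Q))^F,&\ell(R)<\ell(Q).\end{cases}$$
Finally, put
$$b_i=\min(1,p_1,\dots,p_i),\quad J_0=\sum_{i=1}^n\frac1{b_i},\quad J=\max\Big(\frac nq,J_0\Big),\quad J^*=\sum_{i=1}^n\frac1{\min(q,b_i)}.$$

### 1.2 Previous results

* Frazier and Jawerth [8] proved the φ-transform theorem for unmixed $0<p\le\infty$. They showed that $\omega^{D,E,F}$ is bounded if $D>J$, $E>s+n/2$ and $F>J-s-n/2$. In their setting $J=n/\min(1,p,q)$.
* Georgiadis, Johnsen and Nielsen [9, Theorem 5.1] proved the φ-transform theorem for $\vec p\in(0,\infty)^n$ and admissible generators.
* Cleanthous, Georgiadis and Nielsen [6] added anisotropic dilations, molecules and almost diagonal operators for finite $\vec p$. Their sufficient conditions use, in the isotropic case, the index $n/\min(1,q,p_1,\dots,p_n)$. The smaller index $J^*$ occurs in the dyadic ball criterion of Johnsen and Sickel [11]. A Herz-type extension of the φ-transform theorem is given in [7].
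* Bu, Hytönen, Yang and Yuan [4] proved that the Frazier–Jawerth conditions are necessary for unmixed norms when $q\ge\min(1,p)$.
* Bu, Chen, Hytönen, Yang and Yuan [3] record in 2026 that the range $q<\min(1,p)$ is open. Their multi-parameter theory allows mixed exponents. It assumes that every norm lying inside an $L^\infty$ norm also has exponent $\infty$, which they show to be necessary for the maximal inequality.

### 1.3 The spaces

Fix a number $0<\rho<\min_ip_i$. We define a quasi-norm $[g]_{\vec p,q}$ by recursion on the dimension. Here $\mathbb R^0$ is a point of measure one, regarded as a cube of every level.

If all $p_i$ are finite, and in particular if $n=0$, put $[g]_{\vec p,q}=\|g\|_{\vec p,q}$. Otherwise let $j$ be the first index with $p_j=\infty$, and write
$$y=(x_1,\dots,x_{j-1}),\quad z=(x_{j+1},\dots,x_n),\quad w=(x_j,z),\quad Y=L^{(p_1,\dots,p_{j-1})},\quad X=Y(\ell^q). \tag{1.2}$$
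For $z$ in a dyadic cube $R\subset\mathbb R^{n-j}$ of level $\mu$, put
$$(Hg)_\mu(z)=\sup_I\Big(\frac1{|I\times R|}\int_{I\times R}\|g_{\ge\mu}(\cdot,w)\|_X^\rho\,dw\Big)^{1/\rho},$$
where $I$ runs over the dyadic intervals of level $\mu$. Then define
$$[g]_{\vec p,q}=[Hg]_{(p_{j+1},\dots,p_n),\infty}.$$

For admissible $\Phi$, the spaces $\dot F^s_{\vec p,q}\subset\mathcal Z'$ and $\dot f^s_{\vec p,q}$ are defined by finiteness of
$$\|f\|_{\dot F^s_{\vec p,q}}=[(2^{\nu s}\Phi_\nu*f)_\nu]_{\vec p,q},\qquad \|a\|_{\dot f^s_{\vec p,q}}=[t]_{\vec p,q},\quad t_Q=|Q|^{-s/n-1/2}a_Q.$$
We call the $t_Q$ the *normalised coordinates* of $a$. For finite $\vec p$ these are the spaces of [9]. For $\vec p=(\infty,\dots,\infty)$ and $\rho=q<\infty$, the definition reduces to the Carleson-type definition of $\dot F^s_{\infty,q}$ in [8].

### 1.4 New results

Throughout, $s\in\mathbb R$, $\vec p\in(0,\infty]^n$ and $q\in(0,\infty]$. We abbreviate the two spaces to $\dot F$ and $\dot f$.

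**Theorem A.** *Let $\varphi,\psi\in\mathcal S$.*

1. *$\dot F$ and $\dot f$ are quasi-Banach spaces. Up to equivalent quasi-norms they do not depend on $\rho$ or $\Phi$.*
2. *The estimate $\|T_\psi a\|_{\dot F}\lesssim\|a\|_{\dot f}$ holds for finitely supported $a$ if and only if $L(\psi)>J-n-s$. In that case it holds for all $a\in\dot f$, and the series converges unconditionally in $\mathcal Z'$.*
3. *The estimate $\|S_\varphi f\|_{\dot f}\lesssim\|f\|_{\dot F}$ holds for $f\in\mathcal Z$ if and only if $L(\varphi)>s$. In that case it holds for all $f\in\dot F$. For $\varphi\notin\mathcal Z$, the pairing $\langle f,\varphi_Q\rangle$ means the absolutely convergent series $\sum_R\langle f,\Phi_R\rangle\langle\Psi_R,\varphi_Q\rangle$, with $(\Phi,\Psi)$ an admissible pair.*
4. *Suppose both conditions hold and $T_\psi S_\varphi=I$ on $\mathcal Z$, as is the case for admissible pairs. Then $T_\psi S_\varphi=I$ on $\dot F$, and $\|f\|_{\dot F}\approx\|S_\varphi f\|_{\dot f}$.*

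**Theorem B.** *The matrix $\omega^{D,E,F}$ is bounded on $\dot f^s_{\vec p,q}$ if and only if*
$$D>J,\qquad E>s+\frac n2,\qquad F>J-s-\frac n2 .$$

Theorem A contains the main theorem of [9]. Both theorems are new even for finite $\vec p$. Indeed, $J\le J^*$, with strict inequality exactly when $b_n<q<b_1$. For $\vec p=(1,\frac14)$ and $q=\frac25$, the index of [6] is $8$, while $J^*=6.5$ and $J=5$. For $p_1=\dots=p_n$, Theorem B answers the one-parameter question recorded in [3]. We treat only isotropic dilations.

The last theorem justifies the definition at infinite exponents.

**Theorem C.**

1. *If $1\le p_1,\dots,p_n,q<\infty$, then the dual of $\dot F^s_{\vec p,q}$ is $\dot F^{-s}_{\vec p\,',q'}$, where primes denote conjugate exponents.*
2. *If the infinite entries of $(q,p_1,\dots,p_n)$ form an initial segment, then $[\cdot]_{\vec p,q}$ may be replaced by $\|\cdot\|_{\vec p,q}$ in the definitions of both spaces. In every other case, and for every admissible pair, $S_\Phi T_\Psi$ is unbounded on the sequence space defined by $\|\cdot\|_{\vec p,q}$. Thus the verbatim extension of the theorem of [9] is then false.*

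For mixed-norm Hardy spaces, a different description of the duals, of Campanato type, is given in [10].

## 2. A substitute for the maximal inequality

We write $[\cdot]$ for $[\cdot]_{\vec p,q}$ and put $\kappa=\min(1,q,\rho)$. The functional $[\cdot]$ is built from suprema and Lebesgue norms with exponents at least $\kappa$. It is therefore monotone in $|g|$ and obeys monotone convergence. By Minkowski's inequality,
$$\Big[\sum_i|g^i|\Big]^\kappa\le\Big[\Big(\sum_i|g^i|^\kappa\Big)^{1/\kappa}\Big]^\kappa\le\sum_i[g^i]^\kappa . \tag{2.1}$$
The same holds for any smaller positive $\kappa$. These properties imply that $\dot f$ is complete, with continuous coordinate functionals.

Let $M_i$ be the Hardy–Littlewood maximal operator in $x_i$, and put $M_{i,\theta}h=(M_i|h|^\theta)^{1/\theta}$. We use Bagby's extension [1] of the Fefferman–Stein inequality: **for finite $\vec p$** and $0<\theta<\min(q,p_1,\dots,p_i)$,
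$$\|(M_{i,\theta}g_\nu)_\nu\|_{\vec p,q}\lesssim\|g\|_{\vec p,q}. \tag{2.2}$$
For $\vec\theta\in(0,\infty)^n$, define a step sequence by
$$(A_{\vec\theta}\,g)_Q=\|g_\nu1_{3Q}\|_{L^{\vec\theta}}\big/\|1_{3Q}\|_{L^{\vec\theta}},\qquad Q\in\mathcal D_\nu.$$
On $Q$ this is at most $M_{n,\theta_n}\cdots M_{1,\theta_1}g_\nu$. We write $A_\theta$ when all $\theta_i$ equal $\theta$.

A family $\Omega=(\Omega_\nu)$ of measurable sets is *$\delta$-dense* if $|\Omega_\nu\cap Q|\ge\delta|Q|$ for all $\nu$ and all $Q\in\mathcal D_\nu$. Put $g1_\Omega=(g_\nu1_{\Omega_\nu})_\nu$. The use of such families, and of stopping times to construct them, goes back to [8, §§2, 5].

**Lemma 2.1.** *For every $g$ and $0<\delta<1$ there is a $\delta$-dense $\Omega$ with $\|g1_\Omega\|_{\vec p,q}\le C_\delta[g]$.*

*Proof.* This is trivial for finite $\vec p$. Otherwise we use (1.2) and induction on $n$, assuming $[g]<\infty$. There is a $\frac{1+\delta}2$-dense family $\Omega'$ in $\mathbb R^{n-j}$ such that $\Gamma=\sup_\mu(Hg)_\mu1_{\Omega'_\mu}$ has $L^{(p_{j+1},\dots,p_n)}$ norm at most $C[g]$. Define $\lambda$ by $\lambda^{-\rho}=\frac{1-\delta}2$, and put
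$$\Omega_\mu=\{(y,w):\|g_{\ge\mu}(\cdot,w)\|_X\le\lambda\Gamma(z)\}.$$
By Chebyshev's inequality, $\|g_{\ge\mu}(\cdot,w)\|_X>\lambda(Hg)_\mu(z)$ on at most the fraction $\lambda^{-\rho}$ of any cube $I\times R$ of level $\mu$. Hence $\Omega$ is $\delta$-dense.

The sets $\Omega_\mu$ increase with $\mu$, and membership does not depend on $y$. Monotone convergence therefore gives $\|(g1_\Omega)(\cdot,w)\|_X\le\lambda\Gamma(z)$. Taking the remaining norms proves the lemma. ∎

A map $T$ from sequences of functions to step sequences is *local* if $(Tg)_Q$ depends only on the restrictions of the functions $g_k$, $k\in\mathbb Z$, to $3Q$.

With $j$ as in (1.2), call $\vec\sigma\in(0,\infty)^n$ a *test exponent* if
$$\sigma_i=p_i\ \ (i<j),\qquad \sigma_i<p_i\ \ (i\ge j),\qquad\sigma_j\ge\dots\ge\sigma_n\ge\rho .$$
For finite $\vec p$, the only test exponent is $\vec p$.

**Proposition 2.2.**

(a) *Suppose $T$ is local and $\|Tg\|_{\vec\sigma,q}\le\Lambda\|g\|_{\vec\sigma,q}$ for all $g$, where $\vec\sigma$ is a test exponent. Then $[Tg]\le C\Lambda\|g\|_{\vec p,q}$, with $C$ independent of $T$.*

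(b) *If $q>\theta_1\ge\dots\ge\theta_n>0$ and $\theta_i<p_i$ for all $i$, then $[A_{\vec\theta}\,g]\lesssim\|g\|_{\vec p,q}$.*

*Proof.* In each dimension, (a) implies (b). To see this, take $\sigma_i=\max(\theta_i,\rho)+\varepsilon$ for $i\ge j$, with $\varepsilon$ small. This gives a test exponent with $\theta_i<\min(q,\sigma_1,\dots,\sigma_i)$ for all $i$, so (2.2) applies to $A_{\vec\theta}$.

Part (a) is trivial for finite $\vec p$. Otherwise we deduce it from (b) in dimension $n-j$, which completes an induction on $n$. Put
$$\Gamma(z)=\operatorname*{ess\,sup}_{x_j}\|g(\cdot,x_j,z)\|_X,\qquad\vec\tau=(\sigma_{j+1},\dots,\sigma_n).$$
Let $P=I\times R$ have level $\mu$, and let $g^P=g1_{\mathbb R^{j-1}\times3P}$. By locality, $(Tg)_{\ge\mu}=(Tg^P)_{\ge\mu}$ for $w\in P$. Hölder's inequality gives
$$\Big(\frac1{|P|}\int_P\|(Tg)_{\ge\mu}\|_X^\rho\,dw\Big)^{1/\rho}\le\frac{\Lambda\|g^P\|_{\vec\sigma,q}}{\|1_P\|_{L^{(\sigma_j,\dots,\sigma_n)}}}\le C\Lambda\frac{\|\Gamma1_{3R}\|_{L^{\vec\tau}}}{\|1_{3R}\|_{L^{\vec\tau}}}.$$
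Thus $HTg$ is at most $C\Lambda$ times $A_{\vec\tau}$ applied to the constant sequence $(\Gamma)_{\mu\in\mathbb Z}$. Now apply (b) in dimension $n-j$ with $q=\infty$. ∎

Let $t$ be a step sequence, and put $(Nt)_Q=\sum|t_R|$, summed over the cubes $R\subset3Q$ of the same level as $Q$. For $\delta$-dense $\Omega$ and $0<\theta<\kappa$, we have $|t|\le Nt\lesssim A_\theta(t1_\Omega)$. Proposition 2.2 and Lemma 2.1 give, for fixed $\delta\in(0,1)$,
$$[t]\approx[Nt]\approx\inf\{\|t1_\Omega\|_{\vec p,q}:\Omega\text{ is }\delta\text{-dense}\}. \tag{2.3}$$
In particular $\dot f$ does not depend on $\rho$. Density is only needed on the cubes where $t_Q\ne0$.

If all $t_\nu$ are supported in $[0,1)^n$ and $\vec r\le\vec p$ is finite, then (2.3) and Hölder's inequality give
$$\|t\|_{\vec r,q}\lesssim[t]\lesssim\|t\|_{\vec p,q}. \tag{2.4}$$

Define two operators on step sequences by
$$(Ut)_\nu=t_{\nu-1},\qquad(Bt)_Q=\sum_{R\text{ a child of }Q}t_R .$$

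**Lemma 2.3.** *For step sequences $t$ and $k\ge0$, we have $[U^kt]\le C(1+k)^C[t]$.*

*Proof.* For finite $\vec p$, $U$ is an isometry. Otherwise,
$$\|(U^kt)_{\ge\mu}(\cdot,w)\|_X^\kappa\le\|t_{\ge\mu}(\cdot,w)\|_X^\kappa+\sum_{i=1}^k\|t_{\mu-i}(\cdot,w)\|_Y^\kappa .$$
The $i$-th summand is constant on cubes of level $\mu-i$, so it is at most $(Ht)_{\mu-i}(z)^\kappa$. Hence $(HU^kt)^\kappa\le\sum_{i=0}^k(U^iHt)^\kappa$. Apply (2.1) and induction on $n$. ∎

## 3. The growth of the powers of $B$

### 3.1 The upper bound

**Proposition 3.1.** *For $\varepsilon>0$, $m\ge1$ and step sequences $t$,*
$$[B^mt]\le C_\varepsilon2^{m(J+\varepsilon)}[t].$$

*Proof.* We may assume that $t\ge0$ and that only finitely many $t_Q$ are nonzero.

**Step 1: finite $\vec p$, with $J^*$ in place of $J$.** Choose $\theta_i$ slightly smaller than $\min(q,b_i)$. Since $\theta_i<1$, the mixed $\ell^{\vec\theta}$ norm dominates the $\ell^1$ norm. So on $Q\in\mathcal D_\nu$,
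$$(B^mt)_Q\le2^{m\sum1/\theta_i}\frac{\|t_{\nu+m}1_Q\|_{L^{\vec\theta}}}{\|1_Q\|_{L^{\vec\theta}}}\le2^{m\sum1/\theta_i}M_{n,\theta_n}\cdots M_{1,\theta_1}t_{\nu+m}.$$
By (2.2),
$$\|B^mt\|_{\vec p,q}\lesssim2^{m(J^*+\varepsilon)}\|t\|_{\vec p,q}. \tag{3.1}$$

**Step 2: finite $\vec p$.** We have $J^*=J$ unless $b_n<q<b_1$, so assume the latter. In this step, let $j\ge2$ be the first index with $b_j<q$, and define $y,w,Y,X$ by (1.2). Then $q\le b_{j-1}$, and $b_i=\min(p_j,\dots,p_i)$ for $i\ge j$.

Fix $0<\theta<b_n$. Put $\Gamma(w)=\|t(\cdot,w)\|_X$ and
$$c_\nu(w)=\sup\Big\{\Big(\frac1{|P|}\int_P\Gamma^\theta\Big)^{1/\theta}:\ P\ni w\text{ dyadic, of level at most }\nu\Big\},\qquad c=\sup_\nu c_\nu .$$
The function $c_\nu$ is constant on cubes of level $\nu$ and increases with $\nu$. By (2.2),
$$\|c\|_{L^{(p_j,\dots,p_n)}}\lesssim\|t\|_{\vec p,q}. \tag{3.2}$$
Split $t=t'+t''$ into step sequences, where $t'_\nu=t_\nu1_{\{c_\nu>2c_{\nu-m}\}}$. We show that $t'$ contributes the index $J_0$ and $t''$ the index $n/q$.

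*The part $t'$.* Put $\tau_\nu(w)=\|t'_\nu(\cdot,w)\|_Y^q$. This is a step sequence in $w$. The function $\|t_\nu(\cdot,w)\|_Y$ is constant on cubes of level $\nu$ and is at most $\Gamma$, so it is at most $c_\nu$. Therefore
$$\tau_\nu\le c_\nu^q1_{\{c_\nu>2c_{\nu-m}\}}\le(1-2^{-q})^{-1}(c_\nu^q-c_{\nu-m}^q).$$
Telescoping gives
$$\sum_\nu\tau_\nu\lesssim m\,c^q. \tag{3.3}$$

Since $q\le b_{j-1}$, we have $\|h\|_X^q\le\sum_\nu\|h_\nu\|_Y^q$, and $\|\cdot\|_Y^q$ is subadditive. The operator $B^m$ sums over descendants in $y$ and over descendants in $w$. For each descendant in $w$, apply (3.1) in the variables $y$ to a single level, with $\ell^\infty$ in place of $\ell^q$. With $J'=\sum_{i<j}1/b_i$, this gives
$$\|(B^mt')(\cdot,w)\|_X^q\lesssim2^{mq(J'+\varepsilon)}\sum_\nu(B^m\tau)_\nu(w).$$
Now apply (3.1) to $\tau$, in the variables $w$, with exponents $(p_j/q,\dots,p_n/q)$ and $\ell^1$. The index $J^*$ for these exponents is $q\sum_{i\ge j}1/b_i=q(J_0-J')$. By (3.3) and (3.2),
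$$\|B^mt'\|_{\vec p,q}\lesssim m^{1/q}\,2^{m(J_0+2\varepsilon)}\|t\|_{\vec p,q}. \tag{3.4}$$

*The part $t''$.* Put $u=B^mt''$ and $\Lambda=2^{m(n/q+\varepsilon)}$. We claim that, for a large constant $C$, the sets
$$\Omega_\mu=\{(y,w):\|u_{\ge\mu}(\cdot,w)\|_X\le C\Lambda c(w)\}$$
form a $\frac12$-dense family.

Fix a dyadic cube $P$ of level $\mu$ in the variables $w$, and let $\lambda$ be the value of $4^{1/\theta}c_\mu$ on $P$. If $\lambda=0$, then $t$ and $u_{\ge\mu}$ vanish for $w\in P$. So assume $\lambda>0$. The dyadic weak type $(1,1)$ inequality gives
$$|\{w\in P:c(w)>\lambda\}|\le\lambda^{-\theta}\int_P\Gamma^\theta\le|P|/4. \tag{3.5}$$

Define a step sequence by $v_\nu=t_\nu1_{P\cap\{c_\nu\le2\lambda\}}$ for $\nu\ge\mu$, and $v_\nu=0$ otherwise. Suppose $w\in P$, $c(w)\le\lambda$ and $\nu\ge\mu$. On every cube of level $\nu+m$ that contributes to $u_\nu(y,w)$, the definition of $t''$ gives $c_{\nu+m}\le2c_\nu(w)\le2\lambda$. Consequently,
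$$u_{\ge\mu}(\cdot,w)\le(B^mv)(\cdot,w)\qquad\text{if }w\in P,\ c(w)\le\lambda . \tag{3.6}$$

The set $\Sigma=\{\Gamma\le2^{1+1/\theta}\lambda\}$ fills at least half of every cube of level $\nu$ on which $c_\nu\le2\lambda$. Let $\vec p^{\,\circ}=(p_1,\dots,p_{j-1},q,\dots,q)$. By (2.3) for this exponent,
$$\|v\|_{\vec p^{\,\circ},q}^q\lesssim\int_{P\cap\Sigma}\Gamma^q\lesssim\lambda^q|P|.$$
The index $J^*$ of $(\vec p^{\,\circ},q)$ is $n/q$. So (3.1) gives
$$\int\|(B^mv)(\cdot,w)\|_X^q\,dw\lesssim(\Lambda\lambda)^q|P|.$$
Hence $\|(B^mv)(\cdot,w)\|_X\lesssim\Lambda\lambda$ outside a set of measure $|P|/4$. Since $\lambda\le4^{1/\theta}c$ on $P$, the claim follows from (3.5) and (3.6).

As in Lemma 2.1, we have $\|(u1_\Omega)(\cdot,w)\|_X\le C\Lambda c(w)$. By (2.3) and (3.2), $\|u\|_{\vec p,q}\lesssim\Lambda\|t\|_{\vec p,q}$. Together with (3.4), this proves the proposition for finite $\vec p$, because $\varepsilon$ is arbitrary.

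**Step 3: general $\vec p$.** Let $j$ again be the first index with $p_j=\infty$. For small $\eta>0$, take the test exponent with
$$\sigma_i=\min(\rho+1,p_j,\dots,p_i)-\eta\qquad(i\ge j).$$
As $\eta\to0$, the index $J$ of $(\vec\sigma,q)$ tends to that of $(\vec p,q)$.

Fix $0<\theta<\kappa$. Put $g^\flat_R=(|R|^{-1}\int_R|g_\nu|^\theta)^{1/\theta}$ for $R\in\mathcal D_\nu$, and $Tg=B^mg^\flat$. The map $T$ is local. For small $\eta$, Step 2 and (2.2) give
$$\|Tg\|_{\vec\sigma,q}\lesssim2^{m(J+\varepsilon)}\|g\|_{\vec\sigma,q}.$$
Take $g=t1_\Omega$, with $\Omega$ from Lemma 2.1 for $\delta=\frac12$. Then $B^mt\lesssim Tg$, and Proposition 2.2(a) finishes the proof. ∎

### 3.2 The lower bound

**Proposition 3.2.** *There are $c_0>0$ and exponents $0<r_i\le\min(1,p_i)$ with the following property. For each $K\ge1$ there is a step sequence $t\ge0$, carried by subcubes of $[0,1)^n$ of level at least $K$, such that $0<\|t\|_{\vec p,q}<\infty$ and*
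$$\|B^kt\|_{\vec r,q}\ge c_0\,2^{kJ}\|t\|_{\vec p,q}\qquad(0\le k\le K).$$
*If $q>1$, then $t$ has only one nonzero level.*

*Proof.* Let $d_l(\xi)$ be the $l$-th digit of $\xi\in[0,1)$ in base $2^K$.

*Case $J=J_0$.* Let $n_0$ be the number of indices with $b_i=1$. The other indices split into maximal blocks of consecutive indices on which $b_i$ is constant. Let $h(i)$ be the first index of the block containing $i$. Then $p_{h(i)}=b_i$. Define
$$S_k=\big\{x\in[0,1)^n:\ \lfloor2^{-k}d_{n+1}(x_i)\rfloor=\lfloor2^{-k}d_i(x_{h(i)})\rfloor\ \text{ whenever }b_i<1\big\}.$$
Let $t_{(n+1)K}=1_{S_0}$, and let all other levels vanish.

The set $S_k$ contains $S_0$ and is a union of cubes of level $(n+1)K-k$. Each of these contains exactly $2^{kn_0}$ of the cubes of level $(n+1)K$ that make up $S_0$. So the only nonzero level of $B^kt$ equals $2^{kn_0}1_{S_k}$.

On the unit cube, $1_{S_k}$ is a product of one factor for each block. Consider a block of $e$ indices starting at $h$, and fix its other variables. The conditions prescribe the leading $K-k$ bits of $e$ different digits of $x_h$: the digits $h+1,\dots,h+e-1$, and the digit $n+1$ in terms of the digit $h$. The section in $x_h$ thus has measure $2^{(k-K)e}$, whatever the other variables are. It follows that
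$$\|1_{S_k}\|_{L^{\vec p}}=\|1_{S_k}\|_{L^{\vec b}}=2^{(k-K)(J_0-n_0)}.$$
Hence $\|B^kt\|_{\vec b,q}=2^{kJ_0}\|t\|_{\vec p,q}$, and we take $\vec r=\vec b$.

*Case $J=n/q>J_0$.* Here $q<1$. We use many sparse levels, in the spirit of the random examples of Christ and Seeger [5]. Let $d_l(x)$ be the vector of $l$-th digits of $x\in[0,1)^n$. For $l\ge1$, let $t_{lK}$ be the indicator of the set where $d_l(x)$ is the first digit vector equal to $0$. Let all other levels vanish. These sets partition the unit cube up to a null set, so $\|t\|_{\vec p,q}=1$.

Call a digit vector *small* if it lies in $\{0,\dots,2^k-1\}^n$. Then $(B^kt)_{lK-k}$ is the indicator of the set where $d_1,\dots,d_{l-1}$ are nonzero and $d_l$ is small. So $\sum_\nu(B^kt)_\nu^q$ counts the small digit vectors up to and including the first zero one.

The successive small digit vectors are independent and uniformly distributed on $2^{kn}$ values. The count therefore exceeds $2^{kn-1}$ on a set of measure at least $\frac12$. This gives $\|B^kt\|_{\vec r,q}\gtrsim2^{kn/q}$ with $\vec r=(b_n,\dots,b_n)$. ∎

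Write $\|\cdot\|$ for the operator quasi-norm on step sequences with respect to $[\cdot]$. Then
$$\|B^K\|\gtrsim2^{KJ},\qquad\|U^K\|\gtrsim1. \tag{3.7}$$
The first bound follows from Proposition 3.2 and (2.4). For the second, apply (2.4) to $U^Kt$, where $t$ is carried by the single cube $[0,1)^n$.

## 4. Proof of Theorem B

Put $\alpha=E-s-n/2$ and $\beta=F+s+n/2$. In normalised coordinates, $\omega^{D,E,F}$ becomes
$$W_{QR}=\Big(1+\frac{|x_Q-x_R|}{\max(\ell(Q),\ell(R))}\Big)^{-D}2^{-\alpha m_--\beta m_+},\qquad Q\in\mathcal D_\nu,\ R\in\mathcal D_{\nu+m},$$
where $m_\pm=\max(\pm m,0)$. We must show that $W$ is bounded exactly when $D>J$, $\alpha>0$ and $\beta>J$.

*Sufficiency.* Let $Q^{(k)}$ be the $k$-th dyadic ancestor of $Q$. If $l\ge0$ is least with $R\subset3Q^{(l+m_-)}$, then the first factor of $W_{QR}$ is at most $C2^{-lD}$. So for $t\ge0$,
$$Wt\lesssim\sum_{m\in\mathbb Z}\sum_{l\ge0}2^{-lD-\alpha m_--\beta m_+}\,U^{l+m_-}NB^{l+m_+}t .$$
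By Lemma 2.3, (2.3) and Proposition 3.1,
$$[U^{l+m_-}NB^{l+m_+}t]\lesssim(1+l+m_-)^C\,2^{(l+m_+)(J+\varepsilon)}[t].$$
For small $\varepsilon$, we can sum by (2.1).

*Necessity.* Suppose $W$ is bounded. Inequalities between matrices below are entrywise.

If $\alpha\le0$, then $W\gtrsim\sum_{k\ge0}U^k$, so $W^2\gtrsim KU^K$ for every $K$. This contradicts (3.7).

If $\beta\le J$, then $W\gtrsim\sum_{k\ge0}2^{-kJ}B^k$, so $W^2\gtrsim K2^{-KJ}B^K$. This also contradicts (3.7).

Finally, suppose $D\le J$. The matrix $U^kB^k$ has entry $1$ when $Q$ and $R$ have the same level and $Q^{(k)}=R^{(k)}$, and entry $0$ otherwise. Summing a geometric series shows that $W\gtrsim\sum_{k\ge0}2^{-kJ}U^kB^k$. Take $t$ from Proposition 3.2. The reverse Minkowski inequality applies, since all $r_i\le1$ and either $q\le1$ or only one level occurs. With (2.4), it gives
$$[Wt]\gtrsim\Big\|\sum_{k=0}^K2^{-kJ}U^kB^kt\Big\|_{\vec r,q}\ge\sum_{k=0}^K2^{-kJ}\|B^kt\|_{\vec r,q}\gtrsim K[t].$$
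This is impossible for large $K$. ∎

## 5. Proof of Theorem A

Fix $\chi\in\mathcal S$ with $\hat\chi$ compactly supported and $|\chi|\le\chi(0)=1$.

### 5.1 Two lemmas

The first lemma uses Peetre's absorption argument; compare [8, Appendix A].

**Lemma 5.1.** *Let $g_\nu\in\mathcal S'$ have spectrum in $\{|\xi|\le\pi2^\nu\}$, and put $g^*_Q=\sup_Q|g_\nu|$ for $Q\in\mathcal D_\nu$. Then $[g^*]\approx[g]$ and $[g^*]\lesssim\|g\|_{\vec p,q}$.*

*Proof.* Fix $D>J$ and $0<\theta<\kappa$. We claim that there is $\delta<1$ with the following property. If $v$ has spectrum in $\{|\xi|\le\pi\}$ and $|\Omega_0\cap P|\ge\delta$ for all $P\in\mathcal D_0$, then
$$|v(x)|\lesssim\sup_{P\in\mathcal D_0}(1+|x-x_P|)^{-D}\|v\|_{L^\theta(P\cap\Omega_0)}. \tag{5.1}$$

First let $v$ be bounded, with spectrum in $\{|\xi|\le4\}$. Put $V=\sup_u(1+|x-u|)^{-D}|v(u)|<\infty$. Writing $v$ as its convolution with a fixed Schwartz function gives $|\nabla v(u)|\le C(1+|x-u|)^DV$.

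Let $u\in P'\subset P$, with $P'\in\mathcal D_k$ and $P\in\mathcal D_0$. If $\delta=1-2^{-kn-1}$, then $\Omega_0$ fills at least half of $P'$. Hence
$$|v(u)|\le\inf_{P'}|v|+C2^{-k}(1+|x-u|)^DV\le C_k\|v\|_{L^\theta(P\cap\Omega_0)}+C2^{-k}(1+|x-u|)^DV .$$
Choose $k$ with $C2^{-k}\le\frac12$. Divide by $(1+|x-u|)^D$, take the supremum in $u$, and absorb the last term. This proves (5.1) for bounded $v$. In general, apply the result to $v\chi(\varepsilon\cdot)$ and let $\varepsilon\to0$.

By scaling, (5.1) gives $g^*\lesssim WA_\theta(g1_\Omega)$ for every $\delta$-dense $\Omega$, where $W$ is a bounded matrix as in Section 4. So $[g^*]\lesssim\|g1_\Omega\|_{\vec p,q}$ by Proposition 2.2(b). Take $\Omega$ from Lemma 2.1, or take $\Omega_\nu=\mathbb R^n$. The bound $[g]\le[g^*]$ is trivial. ∎

The second lemma is a case of Kalton's extension [12] of the Grothendieck–Krivine inequality. We include the short truncation proof.

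**Lemma 5.2.** *Suppose a matrix $G$ satisfies $[Gt]\le[t]$ for finitely supported $t$. Then, for finitely many finitely supported $t^i$,*
$$\Big[\Big(\sum_i|Gt^i|^2\Big)^{1/2}\Big]\le C_\kappa\Big[\Big(\sum_i|t^i|^2\Big)^{1/2}\Big].$$

*Proof.* By monotone convergence, we may restrict $G$ to finitely many rows and columns. The best constant $C_0$ is then finite.

Put $\sigma=(\sum|t^i|^2)^{1/2}$ and $\xi=\sum\epsilon_it^i$, with independent random signs $\epsilon_i$. Split $\xi=\xi'+\xi''$ coordinatewise, with $\xi'=\xi1_{\{|\xi|\le\lambda\sigma\}}$. Since $\mathbb E|\xi|^4\le3\sigma^4$, we have $\mathbb E|\xi''|^2\le3\lambda^{-2}\sigma^2$. Khintchine's inequality gives
$$\Big(\sum|Gt^i|^2\Big)^{1/2}\lesssim(\mathbb E|G\xi'|^\kappa)^{1/\kappa}+(\mathbb E|G\xi''|^2)^{1/2}.$$
By (2.1), the first term has quasi-norm at most $\lambda[\sigma]$. The second has quasi-norm at most $\sqrt3\,C_0\lambda^{-1}[\sigma]$, because the expectation is a finite sum. Thus $C_0\le C(\lambda+C_0/\lambda)$, with $C$ depending only on $\kappa$. Take $\lambda=2C$. ∎

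### 5.2 The positive statements

For $\phi,\psi\in\mathcal S$, put $G^{\phi,\psi}_{QR}=\langle\psi_R,\phi_Q\rangle$. If $\ell(R)=2^{-m}\ell(Q)$ with $m\ge0$, then
$$\langle\psi_R,\phi_Q\rangle=2^{-mn/2}\int\psi(u)\,\overline{\phi(\zeta+2^{-m}u)}\,du,\qquad\zeta=\frac{x_R-x_Q}{\ell(Q)}. \tag{5.2}$$
Expand $\phi$ at $\zeta$ by Taylor's formula, and argue symmetrically when $m<0$. For every $D>0$ and all integers $0\le k\le L(\phi)$ and $0\le l\le L(\psi)$, this gives the standard estimate
$$|G^{\phi,\psi}_{QR}|\le C\,\omega^{D,\,k+n/2,\,l+n/2}_{QR}. \tag{5.3}$$
The constant is controlled by Schwartz seminorms of $\phi$ and $\psi$. If $L(\phi)>s$ and $L(\psi)>J-n-s$, then by Theorem B we can choose $D,k,l$ so that the majorant is bounded on $\dot f$.

*Synthesis.* Let $L(\psi)>J-n-s$. Taking $\phi\in\mathcal Z$ and $Q=[0,1)^n$ in (5.3) gives
$$\sum_R|a_R||\langle\psi_R,\phi\rangle|\le C(\phi)\|a\|_{\dot f},$$
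with $C(\phi)$ a continuous seminorm. So $T_\psi a$ converges unconditionally in $\mathcal Z'$.

Let $\Phi$ be admissible and $x\in Q\in\mathcal D_\nu$. Then
$$|Q|^{1/2}\Phi_\nu*\psi_R(x)=\langle\psi_R,\phi_Q\rangle,\qquad\text{where }\phi=\tilde\Phi(\cdot-2^\nu(x-x_Q)).$$
These functions $\phi$ form a bounded subset of $\mathcal Z$. So (5.3) holds uniformly in $x$, and $\|T_\psi a\|_{\dot F}\lesssim\|a\|_{\dot f}$ for every choice of $\Phi$. Taking $a$ carried by the unit cube also shows that $\mathcal Z\subset\dot F$.

*Part 1.* Write $\dot F(\Phi)$ to display the choice of $\Phi$. We have $\langle f,\Phi_Q\rangle=|Q|^{1/2}\tilde\Phi_\nu*f(x_Q)$. For any admissible $\Phi^1$ and any admissible pair $(\Phi,\Psi)$, the identity (1.1), the synthesis bound and Lemma 5.1 give
$$\|f\|_{\dot F(\Phi^1)}\lesssim\|S_\Phi f\|_{\dot f}\lesssim\|f\|_{\dot F(\tilde\Phi)} .$$
So the quasi-norm does not depend on $\Phi$ and is equivalent to $\|S_\Phi f\|_{\dot f}$. By (2.3), it does not depend on $\rho$ either. The space $\dot F$ is complete because it is a retract of $\dot f$.

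*Analysis.* If $L(\varphi)>s$, then $G^{\varphi,\Psi}S_\Phi$ is bounded from $\dot F$ to $\dot f$, and its defining series converge absolutely. This is the operator described in part 3. By the two identities in (1.1), it agrees with the usual $S_\varphi f$ whenever $\varphi\in\mathcal Z$ or $f\in\mathcal Z$.

*Part 4.* For $f\in\dot F$ and $\phi\in\mathcal Z$, the double series
$$\sum_{Q,R}\langle f,\Phi_R\rangle\langle\Psi_R,\varphi_Q\rangle\langle\psi_Q,\phi\rangle$$
converges absolutely, by (5.3) and Theorem B. Summing first in $R$ gives $\langle T_\psi S_\varphi f,\phi\rangle$. Since $\Psi_R\in\mathcal Z$, summing first in $Q$ gives $\sum_R\langle f,\Phi_R\rangle\langle\Psi_R,\phi\rangle=\langle f,\phi\rangle$. The norm equivalence follows from this identity and the two bounds.

### 5.3 Necessity of the moment conditions

Let $L=L(\psi)<\infty$. The operator
$$\Pi(\partial)=\sum_{|\gamma|=L}\frac1{\gamma!}\Big(\int u^\gamma\psi\,du\Big)\partial^\gamma$$
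is nonzero. Choose a small $\xi_0\ne0$ with $\Pi(i\xi_0)\ne0$, and define $\phi$ by
$$\overline{\phi(x)}=\Pi(i\xi_0)^{-1}e^{ix\cdot\xi_0}\chi(\varepsilon x).$$
For small $\varepsilon$, we have $\phi\in\mathcal Z$ and $\operatorname{Re}\Pi(\partial)\bar\phi\ge\frac34$ on $[0,1]^n$. Taylor's formula in (5.2) gives an $m_0\ge1$ such that
$$\operatorname{Re}\langle\psi_R,\phi_Q\rangle\ge\tfrac12\,2^{-m(L+n/2)}\qquad\text{if }Q=R^{(m)},\ m\ge m_0. \tag{5.4}$$

*Part 2.* Suppose the synthesis estimate holds and $L\le J-n-s$. Then $G=S_\phi T_\psi$ is bounded on finitely supported sequences. In normalised coordinates, (5.4) gives $\operatorname{Re}G_{QR}\ge\frac12 2^{-mJ}$ for the same pairs $Q,R$. Put
$$V_K=\sum_{m=m_0}^K2^{-mJ}B^m.$$
For finitely supported $t\ge0$, let $t^Q$ be the restriction of $t$ to the cubes $R$ with $R^{(m)}=Q$ for some $m\in[m_0,K]$. Then
$$\Big(\sum_Q|t^Q|^2\Big)^{1/2}\le K^{1/2}t,\qquad|(Gt^Q)_Q|\ge\tfrac12(V_Kt)_Q .$$
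Lemma 5.2 and monotone convergence give $\|V_K\|\lesssim K^{1/2}$.

On the other hand, counting triples with sum $K$ shows that $V_K^3\gtrsim K^22^{-KJ}B^K$ for large $K$. By (3.7), $K^2\lesssim K^{3/2}$, a contradiction.

*Part 3.* Suppose the analysis estimate holds and $L(\varphi)\le s$. Construct $\phi$ as above, with $\varphi$ in place of $\psi$. Then $G=S_\varphi T_\phi$ is bounded on finitely supported sequences. In normalised coordinates, (5.4) gives $|G_{QR}|\ge\frac12$ when $R=Q^{(m)}$ and $m\ge m_0$.

Apply Lemma 5.2 to the single-coordinate pieces of $t$. With monotone convergence, this shows that
$$Vt=\Big(\sum_{m\ge m_0}|U^mt|^2\Big)^{1/2}$$
satisfies $[Vt]\lesssim[t]$. But $V(Vt)\ge(K-2m_0+1)^{1/2}|U^Kt|$ for $K\ge2m_0$. This contradicts (3.7). Theorem A is proved. ∎

## 6. Proof of Theorem C

*Part 1.* Let $t$ and $u$ be the normalised coordinates of $a\in\dot f^s_{\vec p,q}$ and $a'\in\dot f^{-s}_{\vec p\,',q'}$. Then $\sum a_Q\overline{a'_Q}=\sum_\nu\int t_\nu\bar u_\nu$. Choose a $\frac12$-dense $\Omega$ for $u$ by Lemma 2.1. Hölder's inequality gives
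$$\sum_\nu\int|t_\nu u_\nu|\le2\sum_\nu\int|t_\nu u_\nu|1_{\Omega_\nu}\lesssim\|t\|_{\vec p,q}\,[u]_{\vec p\,',q'}.$$

Conversely, a functional on $\dot f^s_{\vec p,q}$ extends to $L^{\vec p}(\ell^q)$ by the Hahn–Banach theorem. The dual of that space is $L^{\vec p\,'}(\ell^{q'})$ [2], so the functional is represented by some $g$ of the same norm. On step sequences it is also represented by $u_Q=|Q|^{-1}\int_Qg_\nu$, $Q\in\mathcal D_\nu$. All conjugate exponents exceed $1$, so Proposition 2.2(b) with $\theta_i=1$ gives $[u]_{\vec p\,',q'}\lesssim\|g\|_{\vec p\,',q'}$. This proves the duality for the sequence spaces.

Finitely supported sequences are dense in $\dot f^s_{\vec p,q}$. By Theorem A, $\mathcal Z$ is therefore dense in $\dot F^s_{\vec p,q}$. Each $h\in\dot F^{-s}_{\vec p\,',q'}$ defines the bounded functional $f\mapsto\sum(S_\Phi f)_Q\overline{(S_\Psi h)_Q}$. On $\mathcal Z$ this equals $\overline{\langle h,f\rangle}$, by (1.1).

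Given a functional $\Lambda$ on $\dot F^s_{\vec p,q}$, represent $\Lambda\circ T_\Psi$ by a sequence $a'$ and put $h=T_\Phi a'$. Then $\|h\|_{\dot F^{-s}_{\vec p\,',q'}}\lesssim\|\Lambda\|$. For $f\in\mathcal Z$, we have $\Lambda(f)=\Lambda(T_\Psi S_\Phi f)=\overline{\langle h,f\rangle}$.

*Part 2.* Suppose the infinite entries form an initial segment. If $p_1=\infty$, then $q=\infty$, and $(Ht)_\mu(z)\ge\sup_{x_1}|t_\mu(x_1,z)|$ for step sequences $t$. Induction on $n$ gives $\|t\|_{\vec p,q}\le[t]$. The reverse estimate follows from (2.3). For band-limited sequences, Lemma 5.1 then gives
$$\|g\|_{\vec p,q}\le\|g^*\|_{\vec p,q}\le[g^*]\approx[g]\lesssim\|g\|_{\vec p,q}.$$

Now suppose they do not form an initial segment. With $p_0=q$, there is $j\ge1$ such that $p_{j-1}<\infty=p_j$.

The function $\hat\Psi\overline{\hat\Phi}$ is smooth, not identically zero, and compactly supported in $(-\pi,\pi)^n$. Let $\sum_k\gamma(k)e^{-ik\cdot\xi}$ be its Fourier series. If $Q,R\in\mathcal D_\nu$ have corners $2^{-\nu}k$ and $2^{-\nu}k'$, then $\langle\Psi_R,\Phi_Q\rangle=\gamma(k-k')$.

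Choose a point $\eta$ at which this function is nonzero. Along the line through $\eta$ in direction $e_j$, the Fourier series vanishes on an interval but not identically. It is therefore not a trigonometric polynomial on that line. So there is an integer $h$ with $|h|\ge2$ and
$$\gamma_0:=\sum_{k:\,k_j=h}\gamma(k)e^{-ik\cdot\eta}\ne0 .$$

Choose large levels $\nu_1<\dots<\nu_M$, so far apart that $\langle\Psi_R,\Phi_Q\rangle=0$ between any two of them. Let $C_l$ be the unit cube in the variables other than $x_j$, translated by $le_{j-1}$ if $j\ge2$. At level $\nu_l$, put $t_R=e^{ik'\cdot\eta}$ if $k'_j=-h$ and the projection of $R$ lies in $C_l$. Put $t_R=0$ for all other cubes.

The intervals $2^{-\nu_l}[-h,1-h)$ are disjoint, so each $x_j$ meets at most one level. Hence $\|t\|_{\vec p,q}\le1$.

Now let $Q\in\mathcal D_{\nu_l}$ have $k_j=0$, with projection in the concentric half of $C_l$. The sequence $\gamma$ is summable. So for $\nu_1$ large enough, the normalised coordinate at $Q$ of the image under $S_\Phi T_\Psi$ has modulus at least $|\gamma_0|/2$. All $M$ levels contribute when $0\le x_j<2^{-\nu_M}$. Since $p_j=\infty$, the image has $\|\cdot\|_{\vec p,q}$ quasi-norm at least $cM^{1/p_{j-1}}$, with $c>0$ independent of $M$. Letting $M\to\infty$ proves unboundedness. ∎
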